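\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,braket}

\begin{document}

\title{Mass-Independent Tunneling of Intact Atomic Clusters at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cluster of $n$ bosons that tunnels through a double well as one object produces a spatial Schr\"odinger cat state. Such tunneling was recently observed for up to seven atoms at a nearly constant rate, obtained by giving up oscillation amplitude as the mass grows. Here we prove, within the same Bose-Hubbard model, that this sacrifice is unnecessary, and we determine the optimal rate. We require the probability of finding the cluster split to stay below a small number $\epsilon$ at every instant. For every $n\ge3$, the shortest time to reach a NOON state with fidelity $1-\epsilon$ then lies between two absolute multiples of $\epsilon^{-3/2}\hbar/U$, where $U$ is the on-site interaction. The protocol that attains this time modulates only the tunneling strength and the bias. The lower bound holds for arbitrarily strong and fast controls. A static balanced well under the same requirement needs a time that grows superexponentially with $n$.
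\end{abstract}
\maketitle

{\it Introduction.}
A superposition in which a massive object is entirely in one place or entirely in another is a resource for interferometry~\cite{Pezze} and for tests of quantum mechanics~\cite{Bassi}.
Zhang \emph{et al.}~\cite{Zhang} produced such states by letting clusters of up to seven rubidium atoms tunnel in an optical superlattice.
When the single-atom tunneling strength $J$ is small compared with the interaction $U$, the cluster tunnels with strength $nJ^n/[(n-1)!\,U^{n-1}]$~\cite{Bernstein,Zhang}.
They kept this strength nearly independent of mass by raising $J/U$ with $n$.
Their extrapolation to $10^4$~amu takes $J/U\simeq n/e$, and the calculated oscillation amplitude decays, although it stays above a tenth of its ideal value.
This leaves open whether a cluster can tunnel at a mass-independent rate while it remains intact.

Time-dependent control is known to accelerate collective tunneling.
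Proposals use a modulated barrier~\cite{Watanabe}, resonance- and chaos-assisted tunneling~\cite{Vanhaele}, and counterdiabatic driving~\cite{Dengis}.
These are the closest precedents for our work.
They rest on perturbative or semiclassical analysis and on numerics for particular atom numbers.
For counterdiabatic driving, the required parameters eventually leave the self-trapping regime as $n$ increases~\cite{Vortex}.
A second line of work drops the requirement of an intact cluster and uses squeezing dynamics~\cite{Micheli,Yin}.
With addressable qubits and all-to-all couplings, it reaches fidelity $1-o(1)$ in the optimal time $O(\log n/n)$~\cite{Shou}.
Those protocols pass through states far from the two branches of the cat.
To our knowledge, no previous work gives either a rate guarantee uniform in $n$ or a matching speed limit for a cluster that stays intact.

Here we provide both.
We construct a periodic sequence that rotates the cluster between the wells, with breakup probability at most $\epsilon$ throughout, at a rate of order $U\epsilon^{3/2}$ for every $n\geq3$.
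We also prove that no choice of tunneling strength and bias improves this rate by more than a constant factor.
The results are analytical, and their proofs are given in the Supplementary Information.

{\it Theoretical descriptions.}
We set $\hbar=1$ and consider $n$ bosons in two wells, with fixed $U>0$ and controllable $J(t)$ and $\Delta(t)$:
\begin{equation}
\hat H=-\big(J\hat a_L^\dagger\hat a_R+\mathrm{h.c.}\big)+\frac U2\sum_{j=L,R}\hat n_j(\hat n_j-1)+\Delta\,\hat n_R .
\label{eq:BH}
\end{equation}
Write $\ket{k}$ for the Fock state $\ket{n-k,k}$.
For real $J$, and up to a scalar,
\begin{equation}
\hat H=U(\hat k-x)^2-J\sum_{k=0}^{n-1}b_k\big(\ket{k}\!\bra{k+1}+\mathrm{h.c.}\big),
\qquad b_k=\sqrt{(k+1)(n-k)},\qquad x=\frac{n-\Delta/U}{2}.
\label{eq:chain}
\end{equation}
The system is thus a chain in a parabolic potential whose vertex $x$ is set by the bias.
The cluster is intact in the two \emph{end states} $\ket0$ and $\ket n$.
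If $p_k(t)$ is the population of $\ket k$, the \emph{leakage} is
\begin{equation}
\ell(t)=1-p_0(t)-p_n(t).
\end{equation}
This quantity is accessible to the number-resolved detection used in Ref.~\cite{Zhang}.
Ideal tunneling through an angle $\chi$ is the rotation
\begin{equation}
R_\chi\ket0=\cos\chi\ket0+\sin\chi\ket n,\qquad R_\chi\ket n=-\sin\chi\ket0+\cos\chi\ket n .
\end{equation}
Starting from $\ket0$, it gives a NOON state at $\chi=\pi/4$ and complete transfer at $\chi=\pi/2$.

\medskip\noindent
{\bf Theorem 1 (mass-independent tunneling).}
\emph{There is an absolute constant $C$ with the following property. For every $n\ge3$, $0<\epsilon<1$ and $0\le\chi\le\pi/2$, there are controls with $0\le J\le C\sqrt\epsilon\,n^{2/5}U$ and $|\Delta|\le nU$, of duration
\begin{equation}
T\le C\,\epsilon^{-3/2}/U ,
\end{equation}
under which every normalized superposition $\psi$ of the end states has $\ell(t)\le\epsilon$ for all $0\le t\le T$. Up to a global phase independent of $\psi$, the final state is within norm distance $\sqrt\epsilon$ of $R_\chi\psi$.}

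\medskip\noindent
{\bf Theorem 2 (speed limit).}
\emph{Let $n\ge3$ and $\epsilon\le10^{-3}$, and let $J(t)\in\mathbb C$ and $\Delta(t)$ be any piecewise continuous controls. If the system starts in $\ket0$, has $\ell(t)\le\epsilon$ on $[0,T]$, and reaches $p_0(T)\le0.9$, then}
\begin{equation}
T\ge \frac{\epsilon^{-3/2}}{720\,U}.
\end{equation}

\medskip\noindent
{\bf Theorem 3 (static wells).}
\emph{If in addition $\epsilon\le10^{-4}$, $\Delta=0$ and $J$ is constant, then}
\begin{equation}
|J|\le4\sqrt{\epsilon n}\,U,\qquad T\ge\frac{1}{50\,n^2U}\Big(\frac{n}{500\,\epsilon}\Big)^{n/2}.
\end{equation}

Theorems 1 and 2 show that the optimal time for intact tunneling is $\Theta(\epsilon^{-3/2}/U)$, uniformly in $n\ge3$.
In particular, a double-well protocol whose duration tends to zero with $n$ must split the cluster with a probability bounded away from zero.
Theorem 3 shows that the static tuning $J/U\simeq n/e$ cannot keep the leakage small, and that every static tuning which does is superexponentially slow.
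Our sequence also needs less tunneling strength than that tuning, of order $n^{2/5}U$ instead of $nU$.

The exponent $3/2$ has a simple origin.
One-body terms only rotate a condensate, so only the interaction can deplete it.
In a nearly intact cluster, the condensate mode is displaced from the well mode by an amplitude $O(\sqrt\epsilon)$.
The interaction then ejects pairs with a matrix element $O(U\epsilon)$, as in a displaced Kerr oscillator~\cite{Lingenfelter}.
The state that receives the pair has amplitude $O(\sqrt\epsilon)$, which limits the flux to $O(U\epsilon^{3/2})$.
We make this argument rigorous through the largest overlap with a condensate.
This overlap defines the geometric measure of entanglement~\cite{Wei}, which was connected with speed limits in Ref.~\cite{Rudnicki}.

{\it Protocol.}
Let $\theta$ be a small multiple of $\sqrt\epsilon$, and measure time in units of $1/U$.
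For $n\ge4$, a small auxiliary amplitude, which we call the \emph{carrier}, is shuttled along the chain.
Each period has four stages.

(i) The vertex is placed at $x=1$, where $\ket0$ and $\ket2$ are degenerate.
A pulse of duration $1/\theta$ mixes them by an angle of order $\theta$.

(ii) The vertex is moved across the chain and takes the carrier from $\ket2$ to $\ket{n-2}$.
The end states lie high on the parabola and are only slightly dressed.

(iii) The mirror images of (i) and (ii) mix the carrier with $\ket n$ and bring it back.

(iv) A bias pulse reverses the sign of the carrier, which prevents its amplitude from building up.

The end states are therefore coupled at second order, as are two qubits weakly attached to a spin chain~\cite{Wojcik}.
Each period rotates them by an angle of order $\theta^2$.

The main difficulty is to complete stage (ii) in a time $O(1/\theta)$ for any length of chain.
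When the vertex is at a distance of order $\rho$ from the nearer end, the end states are detuned from their neighbors by at least a multiple of $\rho$.
They then tolerate a local hopping $g=Jb_k$ of order $\theta\rho^{3/2}$, and we use $g\le\theta\rho^{7/5}$.
Near the ends, the carrier advances one atom at a time through interaction-resolved resonances~\cite{Cheinet}, each of which takes a time of order $1/g$.
Farther in, it travels as a trapped wave packet at a speed slightly below $g^{3/4}$.
These two regimes correspond to the ladder climbing and autoresonance of chirped oscillators~\cite{Barth}.
The travel times are governed by the sums $\sum\rho^{-7/5}$ and $\sum\rho^{-41/40}$, and their convergence removes the dependence on mass.
A rotation by a finite angle takes $O(\theta^{-2})$ periods, and hence a total time $O(\theta^{-3})$.

{\it Precision measurements.}
Because Theorem 1 holds for any superposition of the end states, the same sequence can open and close a Ramsey interferometer.
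Apply it twice with $\chi=\pi/4$, with a phase $\xi$ per atom imprinted on the right well in between, and record whether all atoms end on the right.
At $n\xi=\pi/2$, this binary measurement has Fisher information
\begin{equation}
F=n^2\big[1-O(\sqrt\epsilon)\big],
\label{eq:Fisher}
\end{equation}
with an error term independent of $n$.
Any fixed fraction of the Heisenberg limit is therefore reached with beam splitters whose duration does not grow with the mass.

{\it Conclusion and Outlook.}
In the two-mode model, an intact cluster of any size can tunnel with fidelity arbitrarily close to one, at a rate set only by the interaction and the tolerated leakage.
The rate $U\epsilon^{3/2}$ is optimal up to a constant factor.

These statements assume a known atom number, noiseless controls and no loss.
Mass independence refers to fixed $U$, and a real trap must keep $nU$ well below its band gap.
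The $n$-fold sensitivity of a cat state to bias noise also remains.
We have not optimized the constant $C$, and the value implied by our estimates is large, so we claim no speedup at the parameters of Ref.~\cite{Zhang}.
Finding the best constant, and making the sequence robust to bias and number fluctuations, are natural next steps.

\clearpage
\begin{center}\textbf{SUPPLEMENTARY INFORMATION}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We set $U=1$.
The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of $n$, $\theta$ and time, and $A\asymp B$ means that both inequalities hold.
The parameter $\theta$ is smaller than a suitable absolute constant.
The first four sections prove Theorem 1 and Eq.~\eqref{eq:Fisher}, and the last two prove Theorems 2 and 3.

\section{Decoupling of slowly driven levels}

Given a positive rate $\nu(t)$, write $Z=O_\nu(z)$ if $\|\partial_t^jZ(t)\|\le C_j\,z(t)\,\nu(t)^j$ for all $j\ge0$.
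Such bounds multiply, and each time derivative adds a factor $\nu$.
We need the following form of the superadiabatic iteration~\cite{Nenciu}, with constants independent of the dimension.

\medskip\noindent
{\bf Lemma.}
\emph{Let $P$ be a constant projector and $Q=1-P$. Let $H=D+V$, where $D=QDQ$ and $V$ are smooth and Hermitian, and $V$ vanishes near both ends of the time interval. Suppose that positive functions $\alpha\le\beta\le1$, $\Omega$ and $\nu\lesssim\beta\Omega$ satisfy
\begin{equation}
D^{-1}=O_\nu(1/\Omega),\qquad V=O_\nu(\beta\Omega),\qquad QVP=O_\nu(\alpha\Omega),
\end{equation}
with the inverse taken on the range of $Q$. Fix $r\ge1$ and assume that $\mathcal E=\int\alpha\beta^r\Omega\,dt\le1$. Then there is an operator
\[
X=QXP=-D^{-1}QVP+O(\alpha\beta),
\]
vanishing at both ends of the interval, such that every normalized solution starting in the range of $P$ obeys
\begin{equation}
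\psi(t)=(1+X)u(t)+O(\mathcal E),\qquad i\dot u=(PVP+PVX)u,\qquad u(0)=\psi(0).
\label{eq:lemma}
\end{equation}}

\noindent\emph{Proof.}
Define
\begin{equation}
\Phi(X)=i\dot X+XVP+XVX-QVP-QVX,\qquad X_0=0,\qquad X_{j+1}=D^{-1}\Phi(X_j).
\end{equation}
Then $X_1=-D^{-1}QVP=O_\nu(\alpha)$.
If $X$ and $X'$ are $O_\nu(\alpha)$ and $X-X'=O_\nu(z)$, each term of $\Phi(X)-\Phi(X')$ is $O_\nu(z\beta\Omega)$.
By induction, $X_{j+1}-X_j=O_\nu(\alpha\beta^j)$.
Take $X=X_r$.
It vanishes near both ends, and
\[
\mathcal R=\Phi(X_r)-DX_r=\Phi(X_r)-\Phi(X_{r-1})=O(\alpha\beta^r\Omega).
\]
Substitution shows that $\tilde\psi=(1+X)u$ satisfies $i\partial_t\tilde\psi-H\tilde\psi=\mathcal Ru$.
Also $\|u\|\le\|\tilde\psi\|\le1+\|\tilde\psi-\psi\|$.
Duhamel's formula and Gr\"onwall's inequality give $\|\tilde\psi-\psi\|\le\exp(\int\|\mathcal R\|dt)-1\lesssim\mathcal E$. \hfill$\square$

\medskip
Suppose that $P$ projects on Fock states, $D$ is diagonal and $V$ is tridiagonal.
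Then the range of $X_j$ lies within $j$ sites of those states.
The proof therefore uses $D^{-1}$ only within $r$ sites and $V$ only within $r+1$ sites.
Resonances farther away play no role, since their effect is included in $\mathcal R$.

We apply this observation to the end states.
For $0\le y\le n$ define
\begin{equation}
b(y)=\sqrt{(y+\tfrac12)(n+\tfrac12-y)},\qquad \rho(y)=\frac{b(y)^2}{n+1},\qquad d(y)=\min(y,n-y).
\end{equation}
Then $b_k=b(k+\frac12)$ and $\frac12(d+\frac12)\le\rho\le d+\frac12$.
For $P=\ket0\!\bra0$, subtracting $x^2$ from Eq.~\eqref{eq:chain} gives the diagonal entries $D_j=j(j-2x)$.
For any $y$,
\begin{equation}
|D_j|\ge2x-1\quad(1\le j\le2x-1),\qquad Jb_j\le\sqrt{j+1}\;\frac{Jb(y)}{\sqrt{\rho(y)}} .
\label{eq:ends}
\end{equation}
The mirror symmetry $k\to n-k$, $x\to n-x$ gives the same bounds for $\ket n$.

We also need bounds on the semicircle $b$, whose domain extends to $[-\frac12,n+\frac12]$.
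Write $b$, $b'$ and $\rho$ for the values at $y$, and let $\Lambda(u)=b+b'(u-y)$ be the tangent there.
Concavity gives $\Lambda(u)\ge b(u)\geq 0$.
Direct calculation gives $|b'|\le b/(2\rho)$ and $\Lambda(u)^2-b(u)^2=b^2(u-y)^2/(4\rho^2)$.
For $|u-y|\le\rho$ we use $\Lambda\ge b/2$, and otherwise we use $\Lambda-b(u)\le\sqrt{\Lambda^2-b(u)^2}$.
This yields
\begin{equation}
0\le\Lambda(u)-b(u)\le\frac{b\,(u-y)^2}{2\rho^2},\qquad |b(u)-b|\le\frac{b\,|u-y|}{\rho}.
\label{eq:semicircle}
\end{equation}
Differentiating the two square-root factors of $b$ gives $|\partial_y^jb|\le C_j\,b\,\rho^{-j}$.

\section{Phase gates, mixing pulses and ladder steps}

Let $n\ge4$.
Fix a smooth function $f\ge0$, supported in $(0,1)$, with $\int f=1$.
Set
\begin{equation}
g(y)=\theta\rho(y)^{7/5},\qquad K=\lceil\theta^{-5/7}\rceil .
\end{equation}

\emph{Phase gates.}
Hold $J=0$ and $x=1+a/(4\tau)$ for a time $\tau$, where $a\in[0,2\pi]$.
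Relative to $\ket0$, the state $\ket2$ acquires the phase $e^{ia}$, and $\ket n$ acquires $e^{ina/2-in(n-2)\tau}$.
Since $n(n-2)>2\pi$, a choice of $a$ and of $\tau\in[1,2]$ realizes any diagonal unitary on $\{\ket0,\ket2,\ket n\}$ up to a global phase.
The mirror image does the same on $\{\ket0,\ket{n-2},\ket n\}$.

\emph{Mixing pulse.}
Take $x=1$ and $J=\theta f(\theta t)/b_0$ for $0\le t\le1/\theta$.
Apply the Lemma with $P$ projecting on $\{\ket0,\ket2\}$, $D_j=j(j-2)$, $\alpha=\beta=\nu=\theta$, $\Omega=1$ and $r=3$.
This gives $\mathcal E=\theta^3$.
The generator in Eq.~\eqref{eq:lemma} is $-PVD^{-1}VP+O(\theta^3)$.
It has norm $O(\theta^2)$, and its leading off-diagonal element is $J^2b_0b_1$.
Hence $u(t)=u(0)+O(\theta)$ throughout, and the final transition amplitude has modulus
\begin{equation}
\theta\,\frac{b_1}{b_0}\int f^2+O(\theta^2),\qquad 1\le \frac{b_1}{b_0}\le\sqrt2 .
\end{equation}
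By polar decomposition, the pulse acts on $\{\ket0,\ket2\}$, up to an error $O(\theta^3)$, as a unitary with mixing angle $\varphi\asymp\theta$.
For $P=\ket n\!\bra n$, the same parameters are admissible by Eq.~\eqref{eq:ends}, because $2(n-x)-1\ge5$.
Thus $\ket n$ stays within $O(\theta)$ of a multiple of itself, and it returns with error $O(\theta^3)$.

\emph{Ladder step.}
To move the carrier from $\ket k$ to $\ket{k+1}$, where $2\le k\le n-3$, set
\begin{equation}
x=k+\tfrac12,\qquad \gamma=\min\{g(x),\theta^{2/7}\},\qquad J=a\gamma f(\gamma t)/b_k\quad(0\le t\le1/\gamma),
\end{equation}
with $0\le a\le\pi/2$.
Let $P$ project on $\{\ket k,\ket{k+1}\}$.
The other diagonal entries $(j-x)^2-\frac14$ are at least $2$.
By Eq.~\eqref{eq:semicircle}, the hopping within any fixed distance of $k$ is $O_\gamma(\gamma)$.
The Lemma with $\alpha=\beta=\nu=\gamma$, $\Omega=1$ and $r=13$ gives $\mathcal E=\gamma^{13}$.
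The exact propagator $W$ therefore preserves the range of $P$ up to $O(\gamma^{13})$.
Up to a phase, it acts there as $e^{ia\sigma_x}+O(\gamma)$.

We remove the $O(\gamma)$ error by calibration.
The exact probability $|W_{kk}|^2$ is continuous in $a$ and runs from $1$ to $O(\gamma^2)$, so it equals $1/2$ for some $a$.
For this $a$, all four entries of $PWP$ have modulus $2^{-1/2}+O(\gamma^{13})$.
Apply the pulse twice.
Between the two pulses, hold $J=0$ for unit time with $x$ shifted by at most $\pi/2$, which produces any relative phase $e^{i\zeta}$ between $\ket{k+1}$ and $\ket k$.
Up to a phase, the amplitude left on $\ket k$ is
\[
W_{kk}^2+e^{i\zeta}W_{k,k+1}W_{k+1,k}+O(\gamma^{13}),
\]
which is $O(\gamma^{13})$ for a suitable $\zeta$.
The step thus maps $\ket k$ to $\ket{k+1}$, up to a phase and an error $O(\gamma^{13})$, in time $2/\gamma+1$.

For each end state, Eq.~\eqref{eq:ends} allows us to use the Lemma with any fixed $r\le2d(x)-1$ and
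\[
\Omega=\rho(x),\qquad \alpha=\gamma\rho^{-3/2}\le\theta,\qquad \beta=\gamma/\rho,\qquad \nu=\gamma .
\]
Then $\mathcal E\le\gamma^r$.
We take $r=13$ when $d(x)\ge7$.
At most ten steps have $d(x)<7$.
For those we take $r=3$, which is allowed since $d(x)\ge5/2$, and we note that $\gamma\lesssim\theta$ there.

If $n\le2K$, ladder steps take the carrier from $2$ to $n-2$.
Otherwise they take it from $2$ to $K$ and from $n-K$ to $n-2$.
In both cases there are at most $2K$ steps.
Their total error and total duration satisfy
\begin{equation}
\text{error}\lesssim K\theta^{26/7}+\theta^3\lesssim\theta^3,\qquad
\text{duration}\lesssim\theta^{-1}\sum_{j\ge1}j^{-7/5}+K\theta^{-2/7}\lesssim\theta^{-1}.
\label{eq:ladder}
\end{equation}

\section{Transport across the center of the chain}

For $n>2K$, it remains to move the carrier from $\ket K$ to $\ket{n-K}$.
We keep it in the instantaneous ground state, centered at a point $y(t)\in[K,n-K]$.

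\emph{Controls.}
With $b$, $\rho$ and $g$ evaluated at $y$, define
\begin{equation}
J=\lambda g/b,\qquad x=y-Jb'(y),\qquad \omega=\sqrt g,\qquad \nu=\omega\rho^{-1/40},
\end{equation}
where $0\le\lambda(t)\le1$.
On this range of $y$ we have $\rho\gtrsim K$ and $g\ge1/3$, and $g\asymp1$ at its endpoints.
The rate $\nu$ is smallest at the endpoints, where it equals $\nu_0\asymp K^{-1/40}$.

First, $\lambda$ is raised from $0$ to $1$ at $y=K$, by a fixed smooth ramp of duration $1/\nu_0$ that is constant near its ends.
Next, $y$ is moved at $\lambda=1$.
Finally, $\lambda$ is lowered in the same way at $y=n-K$.
To define the motion, let $Y(s)$ solve
\begin{equation}
\frac{dY}{ds}=\sqrt\omega\,\nu=\theta^{3/4}\rho(Y)^{41/40},\qquad Y(0)=K,\qquad Y(S)=n-K .
\end{equation}
Put $y(t)=Y(s(t))$, where $s(t)$ is a time translate of $\min\{\max\{t,0\},S\}$ convolved with $\nu_0f(\nu_0t)$.
Since $\sqrt\omega\le\rho$ and $\nu_0\le\nu$, the chain rule gives
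\begin{equation}
\dot y=O_\nu(\sqrt\omega\,\nu),\qquad J=O_\nu(g/b).
\label{eq:slow}
\end{equation}
The integral of $\rho^{-41/40}$ is bounded independently of $n$, so the duration is
\begin{equation}
S+3/\nu_0\lesssim\theta^{-3/4}.
\label{eq:duration}
\end{equation}

\emph{Spectral gap.}
Let $L$ be the nonnegative operator with quadratic form $\sum_kb_k|\psi_{k+1}-\psi_k|^2$, and set $b_{-1}=b_n=0$.
With the above choice of $x$, the Hamiltonian is, up to a scalar,
\begin{equation}
h=JL+(\hat k-y)^2+Jw_{\hat k},\qquad w_k=2b+2b'(k-y)-b_{k-1}-b_k .
\end{equation}
Put $\eta=\sqrt g/\rho\le\sqrt\theta$.
Equation~\eqref{eq:semicircle} gives
\begin{equation}
0\le Jw_k\le\lambda\eta^2\big[(k-y)^2+\tfrac14\big],\qquad
|Jb_k-\lambda g|\le\frac{\lambda g}{\rho}\,|k+\tfrac12-y|\le\eta\lambda g+\frac\eta4(k+\tfrac12-y)^2 .
\label{eq:compare}
\end{equation}
Extend $h$ to $\ell^2(\mathbb Z)$ by setting $b_k=0$ on the added bonds and $w_k=0$ on the added sites.
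The bounds \eqref{eq:compare} remain valid, and the added sites only contribute eigenvalues $(k-y)^2\ge\rho^2$.
Let $M$ be the operator with quadratic form
\[
\sum_k\big[(k-y)^2|\psi_k|^2+\lambda g|\psi_{k+1}-\psi_k|^2\big].
\]
Using $|\psi_{k+1}-\psi_k|^2\le2|\psi_k|^2+2|\psi_{k+1}|^2$ for the last term of Eq.~\eqref{eq:compare}, we obtain
\begin{equation}
\pm(h-M)\le C\eta\,(M+1).
\label{eq:form}
\end{equation}

In Fourier space, $M$ is the Mathieu operator $(-i\partial_\phi-y)^2+2\lambda g(1-\cos\phi)$.
Its eigenvalues lie in the stability bands of Mathieu's equation.
The asymptotics of the band edges [Ref.~\cite{DLMF}, Eq.~(28.8.1)] give
\[
E_m(M)=(2m+1)\sqrt{\lambda g}+O(1),\qquad m=0,1,
\]
as $\lambda g\to\infty$, uniformly in $y$.
For bounded $\lambda g$, the eigenvalues are continuous in the parameters and periodic in $y$.
The ground state is simple for $\lambda g>0$ by the Perron-Frobenius theorem, and it is also simple for $\lambda=0$ at integer $y$.
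Along our path, either $y$ is an integer and $g\asymp1$, or $\lambda g\ge1/3$.
Compactness therefore gives $E_1(M)-E_0(M)\gtrsim\omega$ and $E_1(M)\lesssim\omega$ everywhere on the path.

By Eq.~\eqref{eq:form} and the min-max principle, the two lowest eigenvalues of the extended $h$ differ from those of $M$ by $O(\eta\omega)$.
They lie far below $\rho^2$, so they belong to the physical chain.
Hence
\begin{equation}
0\le E_0(h)\lesssim\omega,\qquad E_1(h)-E_0(h)\gtrsim\omega .
\label{eq:gap}
\end{equation}

\emph{Time derivatives.}
On the physical chain we claim that
\begin{equation}
\pm\partial_t^jh\le C_j\nu^j(h+\omega),\qquad j\ge1 .
\label{eq:dh}
\end{equation}
One contribution is $(\partial_t^jJ)(L+w)$.
While $y$ moves, $|\partial_t^jJ|\lesssim\nu^jJ$ and $0\le J(L+w)\le h$.
During the ramps, $g\asymp1$ and Eq.~\eqref{eq:semicircle} gives $(g/b)(L+w)\lesssim(\hat k-y)^2+1$.
All other contributions are diagonal and contain derivatives of $y$.
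We use $\partial_yw_k=2b''(y)(k-y)$, the derivative bounds on $b$, the inequalities $g\le\rho^2$ and $\sqrt\omega\le\rho$, and Eq.~\eqref{eq:slow}.
They bound these contributions by
\[
C_j\nu^j\big(\sqrt\omega\,|k-y|+\omega\big)\lesssim\nu^j\big[(k-y)^2+\omega\big],
\]
which proves the claim.

At a given time, take a circle about $E_0$ whose radius is a small fixed multiple of $\omega$.
For $z$ on this circle, Eq.~\eqref{eq:gap} gives
$\|(h+\omega)^{1/2}(h-z)^{-1}(h+\omega)^{1/2}\|\lesssim1$.
Differentiating the resolvent and using Eq.~\eqref{eq:dh}, we find $(h-z)^{-1}=O_\nu(1/\omega)$.
Contour integration then shows that the ground-state projector obeys $\Pi=O_\nu(1)$ and $h\Pi=O_\nu(\omega)$.
Each derivative of the rank-one matrix $h\Pi$ has bounded rank, so $E_0=\operatorname{tr}(h\Pi)=O_\nu(\omega)$.
The reduced resolvent therefore satisfies
\begin{equation}
(h-E_0)^{-1}(1-\Pi)=\frac1{2\pi i}\oint\frac{(h-z)^{-1}}{z-E_0}\,dz=O_\nu(1/\omega).
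\end{equation}

\emph{Error of the carrier.}
We pass to Kato's frame~\cite{Kato}, defined by $\dot\Gamma=[\dot\Pi,\Pi]\Gamma$ and $\Gamma(0)=1$.
The operator $\Gamma=O_\nu(1)$ is unitary, and $\Gamma\,\Pi(0)\,\Gamma^\dagger=\Pi(t)$.
After removing the dynamical phase, the Hamiltonian in this frame is $D+V$, with
\[
D=\Gamma^\dagger(h-E_0)\Gamma,\qquad V=-i\Gamma^\dagger[\dot\Pi,\Pi]\Gamma=O_\nu(\nu).
\]
The Lemma applies with $P=\Pi(0)$, $\Omega=\omega$, $\alpha=\beta=\rho^{-1/40}$ and $r=300$.
Since $\omega\le\rho^{7/10}$, the integrand of $\mathcal E$ is at most $\rho^{-6}\lesssim K^{-6}$.
The initial and final ground states are exactly $\ket K$ and $\ket{n-K}$.

\emph{Error of the end states.}
We have $x-y=O_\nu(\theta\rho^{2/5})$, so $2d(x)-1\ge\max(\rho,300)$ for small $\theta$.
By Eqs.~\eqref{eq:ends} and \eqref{eq:slow}, the Lemma applies to each end state with
\[
\Omega=\rho,\qquad \alpha=\theta\rho^{-1/10},\qquad \beta=\rho^{-1/10},\qquad r=300 .
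\]
Here $\nu\le\rho^{7/10}\le\beta\Omega$, as required.
The dressing is $O(\theta)$ at all times, and the integrand of $\mathcal E$ is at most $\rho^{-29}\lesssim K^{-6}$.

By Eq.~\eqref{eq:duration}, all three errors are $O(K^{-6}\theta^{-3/4})=O(\theta^3)$.
Together with Eq.~\eqref{eq:ladder}, this gives a transport of duration $O(1/\theta)$ that maps
\begin{equation}
\ket0\mapsto\ket0,\qquad\ket2\mapsto\ket{n-2},\qquad\ket n\mapsto\ket n ,
\label{eq:transport}
\end{equation}
up to phases and errors $O(\theta^3)$.
Throughout the transport, each end state stays within $O(\theta)$ of a multiple of itself.

\section{Periodic sequence and quantum enhanced measurements}

One period consists of the mixing pulse, the transport \eqref{eq:transport}, and their mirror images.
We insert phase gates before and after each mixing pulse.
Any $2\times2$ unitary is a real rotation between two diagonal unitaries.
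The gates can therefore make both mixing pulses real rotations by the same angle $\varphi$, cancel the transport phases, and reverse the sign of the carrier.
In the basis $(\ket0,\ket2,\ket n)$, with $c=\cos\varphi$ and $s=\sin\varphi$, the ideal period is
\begin{equation}
\mathcal F=\begin{pmatrix}1&0&0\\0&-1&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&c&s\\0&-s&c\end{pmatrix}
\begin{pmatrix}c&-s&0\\s&c&0\\0&0&1\end{pmatrix}
=\begin{pmatrix}c&-s&0\\-cs&-c^2&-s\\-s^2&-cs&c\end{pmatrix}.
\end{equation}
On this subspace, the exact propagator of one period differs from $\mathcal F$ by $O(\theta^3)$, up to a global phase.
Both are unitary, so after $m$ periods the difference is $O(m\theta^3)$.

The matrix $\mathcal F$ is orthogonal with determinant $-1$.
The vector $v=(\tan\frac\varphi2,\,1,\,\tan\frac\varphi2)$ satisfies $\mathcal Fv=-v$.
On the plane perpendicular to $v$, $\mathcal F$ is a rotation by an angle $\kappa$.
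The trace gives $2\cos\kappa-1=2c-c^2$, that is,
\begin{equation}
2\sin(\kappa/2)=1-\cos\varphi,\qquad\text{so that}\qquad\kappa\asymp\theta^2 .
\end{equation}
A fixed rotation within $O(\theta)$ of the identity carries this plane to the span of the end states.
Thus $\mathcal F^m$ acts on the end states as $R_{\pm m\kappa}+O(\theta)$, uniformly in $m$.
Conjugation by a phase gate selects the positive sign.

Choose $m=\lfloor\chi/\kappa\rfloor\lesssim\theta^{-2}$.
The final error is then $O(\theta)$, and the duration is $O(\theta^{-3})$.
At the start of each period, the state is within $O(\theta)$ of the span of the end states.
During the period, each end state stays within $O(\theta)$ of that span.
Linearity and unitarity give $\ell(t)=O(\theta^2)$ at all times.
Every stage has $0\le x\le n$, so $|\Delta|\le n$.
Every stage also has $0\le J\lesssim\theta\rho^{9/10}/\sqrt n\lesssim\theta n^{2/5}$.
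Taking $\theta$ to be a sufficiently small absolute multiple of $\sqrt\epsilon$ proves Theorem 1 for $n\ge4$.

For $n=3$, a static pulse with $x=3/2$ and $J=\theta$ suffices.
Up to a scalar, the even and odd sectors have the Hamiltonians
\[
\begin{pmatrix}2&-\sqrt3\theta\\-\sqrt3\theta&\mp2\theta\end{pmatrix}.
\]
Their upper eigenvalues are $1\mp\theta+\sqrt{(1\pm\theta)^2+3\theta^2}$, which differ by $3\theta^3+O(\theta^4)$.
The corresponding eigenvectors are within $O(\theta)$ of $(\ket0\pm\ket3)/\sqrt2$.
A time $O(\theta^{-3})$ therefore gives $e^{i\chi\sigma_x}$ on the end states, up to a global phase, with error $O(\theta)$ and leakage $O(\theta^2)$.
Bias pulses at $J=0$ convert this to $R_\chi$, which completes the proof of Theorem 1.

To derive Eq.~\eqref{eq:Fisher}, let $W$ be the propagator for $\chi=\pi/4$, with its global phase removed.
Both $W\ket0$ and $W^\dagger\ket n$ are within $\sqrt\epsilon$ of $(\ket0+\ket n)/\sqrt2$.
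Since $\|\hat k\|=n$, the amplitude $A(\xi)=\bra nWe^{-i\xi\hat k}W\ket0$ satisfies
\begin{equation}
A=\tfrac12(1+e^{-in\xi})+O(\sqrt\epsilon),\qquad \partial_\xi A=-\tfrac{in}2e^{-in\xi}+O(n\sqrt\epsilon).
\end{equation}
The interaction during the interrogation does not change these estimates, because it acts equally on the two end states.
With $p=|A|^2$, the Fisher information $(\partial_\xi p)^2/[p(1-p)]$ equals $n^2[1-O(\sqrt\epsilon)]$ at $n\xi=\pi/2$.

\section{Speed limit for intact clusters}

We prove Theorem 2.
Let $\psi_k=\braket{k|\psi}$, and let $T_1\le T$ be the first time at which $p_0=0.9$.
On $[0,T_1]$ we have $|\psi_n|\le\sqrt{0.1}$ and
\[
|\psi_0|-|\psi_n|\ge\delta,\qquad \delta=\sqrt{0.9}-\sqrt{0.1}=\sqrt{0.4}.
\]
Let $G(t)$ be the largest modulus of the overlap of $\psi(t)$ with a state that has all atoms in one mode.
Then $G(0)=1$ and $G\ge|\psi_0|$.
At a given time, let the maximizing mode have amplitudes of modulus $c$ on the left and $s$ on the right, and put $q=1-c^n$ and $\mu=ns^2$.

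\emph{The maximizing mode is close to the left well.}
Since $s^n\le q$, the Cauchy-Schwarz inequality gives
\begin{equation}
G\le c^n|\psi_0|+s^n|\psi_n|+\sqrt{\epsilon(1-c^{2n})}\le|\psi_0|-q\delta+\sqrt{2\epsilon q}.
\label{eq:G}
\end{equation}
Comparison with $G\ge|\psi_0|$ yields $q\le2\epsilon/\delta^2=5\epsilon$.
Because $c^n\le e^{-\mu/2}$, it follows that $\mu\le-2\ln(1-5\epsilon)\le11\epsilon$.
Maximizing the right side of Eq.~\eqref{eq:G} over $q$ also gives
\[
G(T_1)\le\sqrt{0.9}+\frac{\epsilon}{2\delta}<0.95 .
\]

\emph{Only pair creation changes $G$.}
Let $\ket{\tilde\jmath}$ have $n-j$ atoms in the maximizing mode and $j$ atoms in the orthogonal mode, and write $a_j=\braket{\tilde\jmath|\psi}$.
A variation of the mode changes $\ket{\tilde0}$, to first order, by an arbitrary complex multiple of $\ket{\tilde1}$.
Maximality therefore forces $a_1=0$.

The function $G$ is Lipschitz.
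It bounds from above the overlap with the frozen state $\ket{\tilde0}$, with equality at the given time.
Hence $\dot G=d|a_0|/dt$ almost everywhere, with the basis held fixed.
The Hamiltonian couples $\ket{\tilde0}$ only to $\ket{\tilde0}$, $\ket{\tilde1}$ and $\ket{\tilde2}$.
The first coupling changes only the phase of $a_0$, and the second multiplies $a_1=0$.
The third contains neither $J$ nor $\Delta$.
Rewriting the interaction in the rotated modes gives
\begin{equation}
|\bra{\tilde0}\hat H\ket{\tilde2}|=s^2c^2\sqrt{2n(n-1)}\le\sqrt2\,\mu ,
\qquad\text{so that}\qquad |\dot G|\le\sqrt2\,\mu\,|a_2| .
\end{equation}

\emph{The pair amplitude is small.}
The overlaps of $\ket{\tilde2}$ with the end states satisfy
\begin{equation}
|\braket{\tilde2|0}|=\tbinom n2^{1/2}s^2c^{n-2}\le\frac{\mu}{\sqrt2},\qquad
|\braket{\tilde2|n}|=\tbinom n2^{1/2}s^{n-2}c^2\le\sqrt\mu .
\end{equation}
The second inequality uses $\mu\le1$ and $\binom n2\le n^{n-2}$, which holds for $n\ge3$.
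The remaining part of $\psi$ has norm at most $\sqrt\epsilon$.
For $\epsilon\le10^{-3}$ we conclude that
\[
|a_2|\le\mu/\sqrt2+\sqrt{0.1\,\mu}+\sqrt\epsilon\le2.3\sqrt\epsilon,
\qquad |\dot G|\le36\,\epsilon^{3/2}.
\]
Since $G$ falls by more than $0.05$ on $[0,T_1]$, we obtain $T\ge\epsilon^{-3/2}/720$.

\section{Static double wells}

We prove Theorem 3.
A change of the phases of the modes makes $J>0$.
We shift the energy so that the diagonal entries of $\hat H$ are $-k(n-k)$.

\emph{Small leakage restricts $J$.}
Put $g_0=J\sqrt n$ and $\tau=\min(1/n,1/g_0)$.
Theorem 2 ensures that $\tau\le T$.
The first two amplitudes obey
\begin{equation}
i\dot\psi_0=-g_0\psi_1,\qquad i\dot\psi_1=-(n-1)\psi_1-g_0\psi_0-Jb_1\psi_2 ,
\end{equation}
where $|\psi_1|,|\psi_2|\le\sqrt\epsilon$ and $Jb_1\le\sqrt2g_0$.
The first equation gives $|\psi_0-1|\le\sqrt\epsilon$ on $[0,\tau]$.
Integrating the second then gives $g_0\tau(1-\sqrt\epsilon)\le(2+\sqrt2)\sqrt\epsilon$.
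Thus $g_0\tau\le4\sqrt\epsilon<1$, which forces $\tau=1/n$ and $J\le4\sqrt{\epsilon n}$.

\emph{The splitting is then small.}
Let $H_I$ be the restriction of $\hat H$ to $1\le k\le n-1$.
On these sites,
\[
J(b_{k-1}+b_k)\le2\sqrt2\,J\sqrt{k(n-k)}\le\tfrac12k(n-k),
\]
so $-H_I\ge\frac12\hat k(n-\hat k)$.
For $E\ge0$ it follows that $\det(E-H_I)\ge2^{1-n}[(n-1)!]^2$.

The highest even and odd eigenvalues $E_\pm$ are nonnegative, as the trial states $\ket0\pm\ket n$ show.
By interlacing, all other eigenvalues are at most $-(n-1)/2$.
Eliminating the interior sites gives $E_\pm-\Sigma_0(E_\pm)=\pm\Sigma_1(E_\pm)$, where
\begin{equation}
\Sigma_0(E)=g_0^2\bra1(E-H_I)^{-1}\ket1,\qquad
|\Sigma_1(E)|=\frac{J^n\prod_kb_k}{\det(E-H_I)}=\frac{J^nn!}{\det(E-H_I)} .
\end{equation}
The function $E-\Sigma_0(E)$ has slope at least one for $E\ge0$.
Using $n!\ge(n/e)^n$ and $64e^2<500$, we find
\begin{equation}
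|E_+-E_-|\le\frac{2^nn^2J^n}{n!}\le n^2\Big(\frac{500\,\epsilon}{n}\Big)^{n/2}.
\label{eq:split}
\end{equation}

Finally, $\|\hat H\ket0\|=g_0$, so the weight of $\ket0$ on all other eigenstates is at most $4g_0^2/(n-1)^2\le144\,\epsilon$.
Hence
\[
|\psi_0(T)|\ge1-288\,\epsilon-|E_+-E_-|\,T .
\]
For $\epsilon\le10^{-4}$, the condition $p_0(T)\le0.9$ requires $|E_+-E_-|\,T\ge1/50$.
Together with Eq.~\eqref{eq:split}, this proves Theorem 3.

\end{document}
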